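# *In Situ* Thermometry of Fermionic Quantum Wires at Arbitrary Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that the temperature of a single cold-atom quantum wire can be read from the transverse displacements of its segments, at any interaction strength and across the 1D-3D crossover. The method needs no equation of state, no local density approximation and no calibration of the axial potential. An exact sum rule for bending the wire implies that long segments fluctuate like independent thermal oscillators at the bare transverse frequency. If local moments of density and momentum are bounded, the relative bias for segments of length $\ell$ in a smooth trap is $O(\ell^{-2})$, and one ideal image of $N$ atoms gives the temperature with error $O(N^{-1/3})$. No decay of correlations is assumed.

---

Interacting fermions on a line form Tomonaga-Luttinger liquids, separate spin from charge, and can pair at nonzero momentum [1,2]. Thermal fluctuations limit the range of all these correlations. Any quantitative study of them with ultracold atoms therefore needs a thermometer that remains valid when interactions are strong.

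De Daniloff *et al.* resolved individual fermionic wires and obtained their temperatures *in situ* [3]. They fitted density profiles to the ideal-gas equation of state in a reconstructed axial potential, which restricts the method to weak interactions. The Bethe ansatz supplies an interacting equation of state in the strict 1D limit [4,5]. It does not cover populated transverse modes, and effective 1D models also fail near confinement-induced resonances [6]. Fluctuation-dissipation thermometry avoids the equation of state [7–10], but relies on the local density approximation and a calibrated potential. Its windowed form also needs windows longer than the correlation length [8]. Correlation thermometry is local and needs no trap calibration, but requires the pair correlation function to be computed [11].

In this Letter, we derive a local thermometer for wires that needs none of these inputs, and we bound its error. The starting point is Kohn's theorem, by which the center of mass of a harmonically trapped gas is an oscillator unaffected by interactions [12]. The noise of a collective coordinate has been used for thermometry before [13]. The Kohn mode, however, gives one number per image, and it never equilibrates with the gas. Our main result is a local version of Kohn's theorem at nonzero temperature, which turns every segment of the wire into a thermometer. The proof combines known tools: the Duhamel product [14], sum rules for position-dependent displacements [15], slowly varying symmetry transformations [16], and Stein's characterization of the Gaussian law [17].

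We consider the three-dimensional Hamiltonian

$$
H=\sum_i\left[\frac{\mathbf p_i^2}{2m}+\frac{m\omega_\perp^2}{2}(x_i^2+y_i^2)+V_\parallel(z_i)\right]+\sum_{i<j}U(|\mathbf r_i-\mathbf r_j|). \tag{1}
$$

The pair potential is smooth, has a finite range $r_0$, and may depend on the spin states of the pair. Its sign and strength are arbitrary, so it can have any scattering length. All transverse modes are retained. The wire is in equilibrium at temperature $T$, and the atom numbers $N_\uparrow$ and $N_\downarrow$ may vary arbitrarily between images.

A segment is defined by a smooth window $u(z)=u_0[(z-z_0)/\ell]$, with $u_0$ supported in $[0,1]$. From each image of both spin states we form

$$
X=\sum_i u(z_i)\,x_i,\qquad N_u=\sum_i u(z_i)^2 .
$$

The thermometer is the relation

$$
\frac{\langle X^2\rangle}{\langle N_u\rangle}\simeq\sigma^2\equiv\frac{\hbar}{2m\omega_\perp}\coth\frac{\hbar\omega_\perp}{2k_BT}. \tag{2}
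$$

The right-hand side contains neither $U$ nor $V_\parallel$. In contrast, the mean transverse width of the wire depends on interactions and on Pauli blocking.

Equation (2) would be exact if the residual force $R=m\ddot X+m\omega_\perp^2X$ vanished. This force is mostly shear stress, whose fluctuations in a strongly correlated gas are unknown. We eliminate it by bending the wire. A transverse displacement $u(z)$ accompanied by an axial displacement $-xu'(z)$ is locally a rotation, which leaves the interaction invariant. This leads to the exact sum rule

$$
\|R\|^2=4k_BT\,\kappa_1+\|B\|^2 . \tag{3}
$$

Here $\|A\|^2$ is $k_BT$ times the isothermal susceptibility of $A$, and $\kappa_1$ is an elastic constant given by one- and two-body averages. The bending force $B$ involves only the curvature of $u$ and the axial trap force.

With $\Delta^2=4k_BT|\kappa_1|+\langle B^2\rangle$, we obtain for every state of the above form

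$$
\left|\frac{\langle X^2\rangle}{\sigma^2}-\langle N_u\rangle\right|\le\frac{1}{m\omega_\perp^2}\left(\frac{\Delta^2}{k_BT}+|\kappa_2|\right)+N', \tag{4}
$$

where $\kappa_2$ is a second elastic constant and $N'=\langle\sum_i x_i^2u'(z_i)^2\rangle$. The Supplemental Material gives $\kappa_1$, $\kappa_2$ and $B$ explicitly, together with all proofs.

To turn Eq. (4) into a rate we make one further assumption. Low moments of the atom number, transverse position and momentum in a cell of fixed length must be bounded independently of the size of the wire [Eq. (S15)]. This excludes collapse, but places no condition on correlations between distant cells. The quantities $\kappa_1$, $\kappa_2$ and $N'$ are then $O(1/\ell)$. The curvature part of $B$ is a sum over $O(\ell)$ cells of terms of order $\ell^{-2}$, so it is small even if all cells fluctuate in step. This is where the wire geometry enters. For a segment with nonvanishing density, in which $|V_\parallel'|\le f$,

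$$
\frac{\langle X^2\rangle}{\langle N_u\rangle}=\sigma^2\left[1+O(\ell^{-2})+O(f^2/\ell)\right]. \tag{5}
$$

In a smooth trap of length $L\ge\ell$ we have $f=O(1/L)$, and the bias is $O(\ell^{-2})$. This order cannot be improved, because the ideal Fermi gas attains it. For any bounded axial force, including disorder or a lattice, the bias still vanishes as $1/\ell$.

Next, we consider the statistical error. Let $\partial_u=\sum_iu(z_i)\,\partial/\partial x_i$. Every function $\phi$ of the image that is differentiable in the transverse coordinates satisfies

$$
\left|\langle X\phi\rangle-\sigma^2\langle\partial_u\phi\rangle\right|\le\eta\,\sigma\langle\phi^2\rangle^{1/2},\qquad \eta=\frac{2\sigma\Delta}{k_BT}. \tag{6}
$$

For $\eta=0$, this says that $X/\sqrt{N_u}$ is Gaussian with variance $\sigma^2$, independently of the axial positions and of all disjoint segments. In a smooth trap, $\eta=O(\ell^{-1/2})$.

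Now take $K$ segments in total, disjoint within each image and drawn from one or more independent images. Choose a floor $N_*>0$, for example half the typical $N_u$, and set $\mathcal N_k=\max(N_{u_k},N_*)$. Define

$$
w=\frac1K\sum_k\frac{N_{u_k}}{\mathcal N_k},\qquad \hat\sigma^2=\frac{1}{Kw}\sum_k\frac{X_k^2}{\mathcal N_k}.
$$

The weight $w$ is read from the same images, and equals one if no segment falls below the floor. Equation (6) implies

$$
\left\langle w\left|\frac{\hat\sigma^2}{\sigma^2}-1\right|\right\rangle\le(1+\varepsilon)\left(\sqrt{\frac2K}+\varepsilon\right),\qquad\varepsilon=\frac{\max_k\eta_k}{\sqrt{N_*}}. \tag{7}
$$

For $N_*\propto\ell$ we have $\varepsilon=O(1/\ell)$. A single wire of length $L$ provides $K\propto L/\ell$ segments. At fixed density and temperature, the choice $\ell\propto L^{1/3}$ therefore gives an error $O(N^{-1/3})$ from one image, whenever the observed $w$ is at least $1/2$. The global Kohn mode gives an error of order one per image for every $N$.

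The global mode can also be removed from Eq. (2). Subtract from $u(z_i)$ its average over all atoms in the image, in both $X$ and $N_u$. The left-hand side of Eq. (4) is then unchanged, while both observables become independent of the center of mass of the wire. Equation (4) thus remains valid in the presence of rigid sloshing or a common shift of the image.

We now estimate the requirements for the $^{40}$K wires of Ref. [3]. There, $\omega_\perp/2\pi\approx17$ kHz and $a_\perp=\sqrt{\hbar/m\omega_\perp}\approx0.12\ \mu$m. A segment about $10\ \mu$m long has $q^2\equiv\int u'^2/\int u^2\approx0.25\ \mu\mathrm m^{-2}$, so the gradient parameter $(qa_\perp)^2$ is about $4\times10^{-3}$. Inverting Eq. (2) converts a small error on $\sigma^2$ into

$$
\frac{\delta T}{T}=\frac{\sinh(\hbar\omega_\perp/k_BT)}{\hbar\omega_\perp/k_BT}\,\frac{\delta\sigma^2}{\sigma^2}. \tag{8}
$$

In the Gaussian limit, a statistical error of 5% requires $K\approx2.6\times10^3$ at $k_BT=0.5\,\hbar\omega_\perp$ and $K\approx1.4\times10^4$ at $k_BT=0.3\,\hbar\omega_\perp$.

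Only the centroid of a segment is needed, not its width. Independent, unbiased errors of variance $s^2$ on the transverse atomic positions add $s^2$ to the ratio in Eq. (2) and can be subtracted. Since $\sigma$ is far below the optical resolution of Ref. [3], some transverse magnification [18] will probably be necessary. We show that a free transverse expansion of duration $\tau$ multiplies $\langle X^2\rangle$ by $1+\omega_\perp^2\tau^2$ with interactions present, up to a relative error $O(\ell^{-1/2})$.

The method has limits, and it has not been tested on data. By Eq. (8), its cost grows exponentially for $k_BT\ll\hbar\omega_\perp$, where fits to the Bethe ansatz are preferable if the 1D model applies. Transverse anharmonicity and calibration errors in $\omega_\perp$ or $s$ are amplified by the same factor. The constants in Eq. (5) depend on $U$, and we do not claim that they stay bounded as $r_0\to0$. Finally, Eqs. (3), (4), (6) and (7) are unconditional for the model (1), but the rates rest on the moment bound, which we assume and do not derive.

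A natural application is the thermodynamics of resonant wires in the 1D-3D crossover, where no exact equation of state exists. The same images give $T$ from Eq. (2) and the line density from the mean profile, and hence the local $T/T_F$. With an axial potential calibrated as in Ref. [3], each profile then becomes an isotherm of known temperature. Because all segments of an equilibrated wire must return the same $T$, comparing them also tests thermalization.

---

# Supplemental Material

We set $\hbar=m=k_B=1$, $\omega=\omega_\perp$, $\beta=1/T$ and $\dot A=i[H,A]$. The state is $\sum_n P_n|n\rangle\langle n|$, with $P_n\propto e^{-\beta E_n}$ inside each sector $(N_\uparrow,N_\downarrow)$. The sector weights are arbitrary, provided the averages below exist, and all operators used conserve the sector. We take $V_\parallel$ smooth and confining, with polynomial growth of it and its derivatives. The eigenfunctions are then smooth and rapidly decreasing, which justifies the commutator calculations.

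## Duhamel Product

For Hermitian $A$ and $C$, define [14]

$$
(A,C)=\sum_{m,n}\overline{A_{mn}}\,C_{mn}\,\frac{P_m-P_n}{\beta(E_n-E_m)},\qquad\|A\|^2=(A,A),
$$

where the fraction equals $P_n$ if $E_m=E_n$. This is a real, symmetric, positive product. Let $\mathcal L$ multiply $A_{mn}$ by $E_n-E_m$, so that $\ddot A=-\mathcal L^2A$. Let $g(E)=(E/2)\coth(\beta E/2)\ge T$. Inserting matrix elements and using $P_m-P_n=(P_m+P_n)\tanh[\beta(E_n-E_m)/2]$ gives

$$
\beta(\dot A,C)=-i\langle[A,C]\rangle,\qquad \tfrac12\langle AC+CA\rangle=\beta\,(g(\mathcal L)A,C),\qquad\|A\|^2\le\langle A^2\rangle. \tag{S1}
$$

Note that $\sigma^2=g(\omega)/\omega^2$.

We need two divided differences of $g$ with respect to $E^2$. With $\Omega_j=2\pi jT$, the partial-fraction expansion $g(E)=T+2T\sum_{j\ge1}E^2/(E^2+\Omega_j^2)$ yields

$$
\gamma(E)\equiv\frac{g(E)-g(\omega)}{E^2-\omega^2}=\sum_{j\ge1}\frac{2T\,\Omega_j^2}{(E^2+\Omega_j^2)(\omega^2+\Omega_j^2)},
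$$

$$
\gamma_2(E)\equiv\frac{\gamma(E)-\gamma(\omega)}{\omega^2-E^2}=\sum_{j\ge1}\frac{2T\,\Omega_j^2}{(E^2+\Omega_j^2)(\omega^2+\Omega_j^2)^2}.
$$

Since $\gamma(E)\le\gamma(0)=[g(\omega)-T]/\omega^2$ and $\gamma_2\le\gamma/\omega^2$,

$$
0\le\gamma\le\sigma^2,\qquad0\le\gamma_2\le\sigma^2/\omega^2. \tag{S2}
$$

## Bending Sum Rule

Write $u_i=u(z_i)$, $x_{ij}=x_i-x_j$, and so on. Let $\pi_i=(u_i'p_{z,i}+p_{z,i}u_i')/2$. Subscripts on $U$ denote derivatives with respect to the components of $\mathbf r_i-\mathbf r_j$. Then

$$
\dot X=G+J,\qquad G=\sum_iu_i\,p_{x,i},\qquad J=\sum_ix_i\pi_i .
$$

The operator $G$ generates the transverse displacement $u(z)$, and $J$ generates the axial displacement $xu'(z)$.

Define the shear force $F=\dot G+\omega^2X$. Using $i[p_z^2/2,\pi]=p_zu''p_z-u''''/4$, we find

$$
F=\sum_ip_{x,i}\pi_i-\sum_{i<j}(u_i-u_j)U_x, \tag{S3}
$$

$$
\dot J=\sum_i\Big[p_{x,i}\pi_i+x_i\big(p_{z,i}u_i''p_{z,i}-\tfrac14u_i''''-u_i'V_\parallel'(z_i)\big)\Big]-\sum_{i<j}(x_iu_i'-x_ju_j')U_z. \tag{S4}
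$$

The residual force and the bending force are

$$
R=\ddot X+\omega^2X=F+\dot J,\qquad B=F-\dot J .
$$

The terms $p_x\pi$ cancel in $B$. Since $U$ is central, $U_x=x_{ij}U'/r_{ij}$ and $U_z=z_{ij}U'/r_{ij}$, so

$$
B=\sum_ix_i\Big[u_i'V_\parallel'(z_i)-p_{z,i}u_i''p_{z,i}+\tfrac14u_i''''\Big]+\sum_{i<j}\frac{U'(r_{ij})}{r_{ij}}\,b_{ij}, \tag{S5}
$$

$$
b_{ij}=x_i\big[z_{ij}u_i'-(u_i-u_j)\big]-x_j\big[z_{ij}u_j'-(u_i-u_j)\big].
$$

Taylor's theorem gives

$$
|b_{ij}|\le\tfrac12(|x_i|+|x_j|)\,z_{ij}^2\max|u''|. \tag{S6}
$$

The elastic constants are $\kappa_1=\beta(\dot J,F)$ and $\kappa_2=\beta(\dot G,F)$. By Eq. (S1), they equal $-i\langle[J,F]\rangle$ and $-i\langle[G,F]\rangle$. The one-body commutators are $i[x\pi,p_x\pi]=-\pi^2$ and $i[up_x,p_x\pi]=-u'^2p_x^2$. On functions of the positions, $i[J,\cdot\,]$ acts as $\sum_ix_iu_i'\partial_{z_i}$ and $i[G,\cdot\,]$ acts as $\partial_u$. Hence

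$$
\kappa_1=\Big\langle\sum_i\pi_i^2+\sum_{i<j}\big[(x_iu_i'^2-x_ju_j'^2)U_x+(u_i-u_j)(x_iu_i'-x_ju_j')U_{xz}\big]\Big\rangle, \tag{S7}
$$

$$
\kappa_2=\Big\langle\sum_iu_i'^2p_{x,i}^2+\sum_{i<j}(u_i-u_j)^2U_{xx}\Big\rangle. \tag{S8}
$$

The identity $\|F+\dot J\|^2-\|F-\dot J\|^2=4(\dot J,F)$ is now Eq. (3). Together with $\|B\|^2\le\langle B^2\rangle$ and $F=(R+B)/2$, it implies

$$
\|R\|\le\Delta,\qquad\|F\|\le\Delta. \tag{S9}
$$

## Variance of a Segment

Let $\phi$ be a real function of the positions. It must be locally Lipschitz in the $x_i$, with $\phi$ and $\partial_u\phi$ of at most polynomial growth. No smoothness in the $z_i$ is needed, because $G$ differentiates only the $x_i$. From Eq. (S1),

$$
\langle X\phi\rangle=\beta(g(\mathcal L)X,\phi),\qquad\langle\partial_u\phi\rangle=-\beta(\dot G,\phi)=\beta\omega^2(X,\phi)-\beta(F,\phi).
$$

Since $R=(\omega^2-\mathcal L^2)X$, we have $[g(\mathcal L)-g(\omega)]X=-\gamma(\mathcal L)R$. This gives the exact relation

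$$
\langle X\phi\rangle-\sigma^2\langle\partial_u\phi\rangle=\beta\big(\sigma^2F-\gamma(\mathcal L)R,\ \phi\big). \tag{S10}
$$

By the Cauchy-Schwarz inequality and Eqs. (S1), (S2) and (S9), the right-hand side is at most $2\beta\sigma^2\Delta\langle\phi^2\rangle^{1/2}$ in modulus. This proves Eq. (6).

For $\phi=X$ we have $\partial_uX=N_u$, and the error is of second order. Three identities show this:

$$
(\gamma(\mathcal L)R,X)=\gamma(\omega)(R,X)+(\gamma_2(\mathcal L)R,R),
$$

$$
\beta(R,X)=\beta(F,X)-N',\qquad\beta\omega^2(F,X)=\beta\|F\|^2-\kappa_2 .
$$

The first follows from $\gamma(\mathcal L)=\gamma(\omega)+(\omega^2-\mathcal L^2)\gamma_2(\mathcal L)$. The second uses $\beta(\dot J,X)=-i\langle[J,X]\rangle=-N'$. The third uses $\omega^2X=F-\dot G$. Substituting them into Eq. (S10),

$$
\langle X^2\rangle-\sigma^2\langle N_u\rangle=\frac{\sigma^2-\gamma(\omega)}{\omega^2}\big(\beta\|F\|^2-\kappa_2\big)+\gamma(\omega)N'-\beta(\gamma_2(\mathcal L)R,R). \tag{S11}
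$$

The terms containing $\|F\|^2$ and $\gamma_2$ have opposite signs. By Eqs. (S2) and (S9), each is at most $\sigma^2\beta\Delta^2/\omega^2$ in modulus. The other two terms are bounded by $\sigma^2|\kappa_2|/\omega^2$ and $\sigma^2N'$. This proves Eq. (4).

## Joint Statistics of Many Segments

Equation (6) also holds if $\phi$ depends on several independent images. To see this, condition on all but one image and apply Jensen's inequality.

Let $\xi_k=X_k/\sqrt{\mathcal N_k}$ and $w_k=N_{u_k}/\mathcal N_k\le1$, and define

$$
Q=\sum_k(\xi_k^2-\sigma^2w_k)=Kw\,(\hat\sigma^2-\sigma^2).
$$

The windows in each image are disjoint, and $\mathcal N_k$ depends only on axial positions. Hence $\partial_{u_k}Q=2X_kw_k$.

Take a Lipschitz function $h$ with $|h|\le1$, and apply Eq. (6) to $\phi=X_kh(Q)/\mathcal N_k$. We have

$$
\partial_{u_k}\phi=w_kh(Q)+2\xi_k^2w_kh'(Q),\qquad\langle\phi^2\rangle\le\langle\xi_k^2\rangle/N_* .
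$$

Therefore

$$
\big\langle(\xi_k^2-\sigma^2w_k)h(Q)\big\rangle\le2\sigma^2\langle\xi_k^2\rangle\max|h'|+\varepsilon\sigma\langle\xi_k^2\rangle^{1/2}. \tag{S12}
$$

The choice $h=1$ gives $\langle\xi_k^2\rangle\le\sigma^2+\varepsilon\sigma\langle\xi_k^2\rangle^{1/2}$, and thus

$$
\langle\xi_k^2\rangle^{1/2}\le\sigma(1+\varepsilon). \tag{S13}
$$

Next, for $A>0$, let $h(Q)$ be $Q/A$ clipped to $[-1,1]$. Then $Qh(Q)\ge|Q|-A/4$. Summing Eq. (S12) over $k$ and using Eq. (S13),

$$
\langle|Q|\rangle\le\frac A4+\frac{2K\sigma^4(1+\varepsilon)^2}{A}+K\sigma^2\varepsilon(1+\varepsilon). \tag{S14}
$$

Setting $A=2\sqrt{2K}\,\sigma^2(1+\varepsilon)$ and dividing by $K\sigma^2$ proves Eq. (7).

By Markov's inequality, the probability that $w\ge1/2$ and $|\hat\sigma^2/\sigma^2-1|>\delta$ both occur is at most $2(1+\varepsilon)(\sqrt{2/K}+\varepsilon)/\delta$. This is the precise meaning of the single-image rate.

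## Dependence on the Segment Length

Choose the unit of length so that $r_0\le1$, take $\ell\ge1$, and divide the axis into unit cells $I$. Let $\nu_i\ge1$ count the atoms within distance $r_0$ of atom $i$, including itself. For a wave function $\psi$, define pointwise

$$
\Theta_I\psi=\sum_{i:\,z_i\in I}(1+|x_i|)\Big[\nu_i|\psi|+\sum_{1\le|\alpha|\le2}|\partial_i^\alpha\psi|\Big],
$$

where $\partial_i^\alpha$ runs over the first and second derivatives in $x_i$ and $z_i$. The moment assumption is

$$
\sum_nP_n\int(\Theta_I\psi_n)^2\le\mathcal M^2\quad\text{for every cell }I, \tag{S15}
$$

with $\mathcal M$ independent of the size of the wire. The integral includes the sum over spins.

In what follows, $c$ denotes constants that depend only on $u_0$ and $U$. We have $|u^{(j)}|\le c\,\ell^{-j}$ for $j\le4$. At most $\ell+4$ cells lie within $r_0$ of the support of $u$, and sums over $I$ run over these cells.

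Equations (S3), (S5) and (S6) give the pointwise bounds

$$
|F\psi|\le\frac c\ell\sum_I\Theta_I\psi,\qquad|B\psi|\le c\Big(\frac f\ell+\frac1{\ell^2}\Big)\sum_I\Theta_I\psi .
$$

The triangle inequality, which holds whatever the correlations between cells, then yields

$$
\langle F^2\rangle^{1/2}\le c\mathcal M,\qquad\langle B^2\rangle^{1/2}\le c\mathcal M\,(f+1/\ell). \tag{S16}
$$

In Eqs. (S7) and (S8), write the kinetic terms as integrals of $|\pi_i\psi|^2$ and $|u_i'\partial_{x_i}\psi|^2$. For an interacting pair, $|u_i-u_j|\le c/\ell$. Every integrand in $\kappa_1$, $\kappa_2$ and $N'$ thus carries at least two factors of $1/\ell$, and is bounded by $c\,\ell^{-2}\sum_I(\Theta_I\psi)^2$. It follows that

$$
|\kappa_1|+|\kappa_2|+N'\le c\mathcal M^2/\ell,\qquad\Delta^2\le c\mathcal M^2\big[T/\ell+(f+1/\ell)^2\big]. \tag{S17}
$$

If $\langle N_u\rangle$ is at least a constant times $\ell$, Eqs. (4) and (S17) give Eq. (5). For $f=O(1/\ell)$ they also give $\eta=O(\ell^{-1/2})$, and hence $\varepsilon=O(1/\ell)$ for $N_*\propto\ell$.

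## Bias for the Noninteracting Fermi Gas

Consider one spin state of an axially uniform ideal gas. Let $n_s(p)$ be the Fermi occupation at axial momentum $p$ in transverse shell $s=n_x+n_y$. The squared matrix element of $x$ between $n_x$ and $n_x+1$ is $(n_x+1)/2\omega$. Its sum over shell $s$ is $c_s=(s+1)(s+2)/4\omega$. Wick's theorem gives

$$
\langle X^2\rangle=\sum_sc_s\int\frac{dk\,dp}{(2\pi)^2}|\tilde u(k)|^2\big[n_s(p)+n_{s+1}(p)-2n_s(p)\,n_{s+1}(p+k)\big],
$$

where $\tilde u$ is the Fourier transform of $u$.

At $k=0$ the bracket equals $\coth(\beta\omega/2)\,(n_s-n_{s+1})$, and summation by parts over $s$ produces $\sigma^2\langle N_u\rangle$. Expanding in $k$ and integrating by parts in $p$,

$$
\langle X^2\rangle-\sigma^2\langle N_u\rangle=\int u'^2dz\,\sum_sc_s\int\frac{dp}{2\pi}\,n_s'(p)\,n_{s+1}'(p)+O(\ell^{-3}). \tag{S18}
$$

Both derivatives have the sign of $-p$, so the leading term is strictly positive and proportional to $1/\ell$. The relative bias is therefore exactly of order $\ell^{-2}$.

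## Center of Mass and Transverse Magnification

For $u\equiv1$ we have $F=R=0$, so the right-hand side of Eq. (S10) vanishes for $X_1=\sum_ix_i$. For a general window, let $\bar u=\sum_iu_i/N$. Applying this exact identity to $\phi=\bar uX$ and to $\phi=\bar u^2X_1$ gives

$$
\langle\bar uX_1X\rangle=\langle\bar u^2X_1^2\rangle=\sigma^2\langle N\bar u^2\rangle .
$$

Consequently,

$$
\big\langle(X-\bar uX_1)^2\big\rangle-\sigma^2\Big\langle\sum_i(u_i-\bar u)^2\Big\rangle=\langle X^2\rangle-\sigma^2\langle N_u\rangle. \tag{S19}
$$

The observables on the left do not involve the transverse center of mass, which separates from $H$. Their averages are therefore the same for any state of that mode, as long as the remaining degrees of freedom are thermal.

Finally, suppose that the confinement along $x$ is switched off at $t=0$. The operators (S3) and (S4) do not contain $\omega$, so $\ddot X(t)=R(t)$ and

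$$
X(\tau)=X+\tau\dot X+\int_0^\tau(\tau-t)R(t)\,dt .
$$

Assume that $f$ is bounded and that Eq. (S15) holds for the evolving state up to the fixed time $\tau$. Since $R=2F-B$, Eq. (S16) gives $\langle R(t)^2\rangle=O(1)$, whereas $\langle X^2\rangle\propto\ell$.

Stationarity of the initial state implies

$$
\langle X\dot X+\dot XX\rangle=0,\qquad\langle\dot X^2\rangle=\omega^2\langle X^2\rangle-\tfrac12\langle XR+RX\rangle .
$$

The Cauchy-Schwarz inequality bounds each term containing $R$ by $O(\ell^{1/2})$. Together with Eq. (5), this gives

$$
\langle X(\tau)^2\rangle=(1+\omega^2\tau^2)\,\sigma^2\langle N_u\rangle\,\big[1+O(\ell^{-1/2})\big], \tag{S20}
$$

where $\langle N_u\rangle$ is evaluated on the mean profile before the expansion.
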